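\documentclass[letterpaper,leqno,11pt]{article}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rE}{\textnormal{\textsc{e}}}
\newcommand{\rI}{\textnormal{\textsc{i}}}
\newcommand{\rX}{\textnormal{\textsc{x}}}
\newcommand{\rY}{\textnormal{\textsc{y}}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\bbR}{\mathbb{R}}
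\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}

\title{A Short Proof of the Noncompactness of the Equilibrium Sets of an Electroencephalographic Mean Field Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Shirani, Haddad, and de la Llave on the noncompactness of the equilibrium sets of the Liley model of the electroencephalogram.
The unknown of the stationary problem is doubled, and the characteristic function of the set on which an equilibrium changes branch is treated as a parameter in $L^2$.
All the required equilibria are then obtained from one application of the classical implicit function theorem.
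Two of the original hypotheses are not needed.
Nonexistence of a global attractor is deduced, and the assumptions are verified by hand for a set of parameter values in the biophysical range.
Finally, it is shown that a uniform bound which is implicit in the original construction cannot be omitted from it, although noncompactness holds without this bound.
\end{abstract}

\section{Introduction}
Mean field models describe the electrical activity of the cortex through local averages over populations of neurons.
In the model of the electroencephalogram due to Liley, Cadusch, and Dafilis \cite{Liley}, each point of the cortex carries a system of ordinary differential equations, and different points communicate only through two telegraph equations.
The long-term behavior of a dissipative system is usually described by its global attractor, a compact set that contains every equilibrium \cite{Temam}.
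Ordinary differential equations, however, do not smooth their solutions in space, and so the existence of such a set cannot be taken for granted.

Shirani, Haddad, and de la Llave \cite{SHL} studied the well-posedness and dissipativity of this model and then showed that a global attractor can fail to exist.
Their main theorem \cite[Th.~7.5]{SHL} starts from a nondegenerate equilibrium for which the local algebraic equations have a second root.
It states that one can switch to the second root on an arbitrary set of small measure and find a true equilibrium uniformly close to the result, and that the equilibrium sets are consequently noncompact.
The difficulty is that the switch is not small in $L^\infty$, and that the construction must be uniform over all switching sets.
Following Efendiev and Zelik \cite[Prop.~4.7]{EZ}, the proof in \cite{SHL} linearizes at each switched state, constructs a right inverse by an infinite sequence of corrections, treats injectivity by a scalar reduction and the Fredholm alternative, and then applies the implicit function theorem for each switching set.

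Discontinuous equilibria of this kind are also well known for reaction-diffusion equations coupled to ordinary differential equations; see, for example, Weinberger \cite{Weinberger}.
The simplest general construction known to us is that of Cygan, Karch, Marciniak-Czochra, and Suzuki \cite[Th.~2.6 and Lemma~3.2]{CKMS}, extended to several diffusing components in \cite{MCAM}.
There, two solution branches of the algebraic equations are substituted into the elliptic equation, and a ball in $W^{2,p}$ is shown, by estimates that track the measure of the switching set, to be mapped contractively into itself.
These results concern constant equilibria of spatially homogeneous systems, whereas \cite{SHL} allows any bounded measurable input and equilibrium.

Our purpose is to prove the theorem of \cite{SHL}, in its full generality, without any such estimates.
We keep one unknown for each root and mix their firing rates with a weight $\theta\in L^2$.
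The resulting system is smooth in $\theta$, and its linearization at $\theta=0$ is triangular, with diagonal blocks that are invertible by hypothesis.
Since a characteristic function of a small set is a small element of $L^2$, the implicit function theorem at this one point handles all switching sets together.
The idea of switching branches belongs to the works cited above, and replacing a characteristic function by a density is a familiar device in optimal design \cite{Allaire}.
What we add is the doubled system \eqref{eq:Doubled}, which we have not found in the literature on this problem.
No result of \cite{SHL,EZ,CKMS,MCAM} is used in the proof.

Section \ref{sec:Notation} fixes notation and states the standard facts that we need, and Section \ref{sec:Model} presents the model.
Section \ref{sec:Noncompactness} contains the theorem and its complete proof.
The next two sections are supplementary.
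In Section \ref{sec:Attractor}, we deduce nonexistence of a global attractor and give an explicit example.
In Section \ref{sec:Necessity}, we use this example to determine how the nonsingularity hypothesis of \cite{SHL} must be read.
Section \ref{sec:Conclusion} discusses the scope of the method.

\section{Notation and Preliminaries}\label{sec:Notation}
Let $\Omega=(0,\omega)\times(0,\omega)$, $\omega>0$, and let $H^k_{\rm per}(\Omega;\bbR^m)$ be the Sobolev spaces of $\Omega$-periodic functions.
All subsets of $\Omega$ are assumed measurable.
We write $|\sX|$ for the measure of a set $\sX$ and $\chi_{\sX}$ for its characteristic function.
The maximum norm in $\bbR^m$ is denoted by $\|\cdot\|_\infty$ and is used to define the norm $\|\cdot\|_{L^\infty}$ of vector-valued functions.

If $\Psi:\bbR^n\to\bbR^m$ is smooth, then by Taylor's formula the substitution operator $z\mapsto\Psi\circ z$ is of class $C^1$ from $L^\infty(\sX;\bbR^n)$ to $L^\infty(\sX;\bbR^m)$.
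Its derivative is multiplication by the Jacobian matrix $\partial_z\Psi(z)$.

For $\lambda>0$, let $R_\lambda:=\lambda^2(\lambda^2-\frac32\Delta)^{-1}$ with periodic boundary conditions.
The Fourier multipliers of $R_\lambda$ are $O((1+n_1^2+n_2^2)^{-1})$, $n\in\mathbb{Z}^2$, and in particular are square summable.
Hence, $R_\lambda$ is bounded from $L^2(\Omega)$ to both $H^2_{\rm per}(\Omega)$ and $L^\infty(\Omega)$.

The only other tool in the main proof is the following classical result.

\begin{theorem}[Implicit function theorem {\cite[Th.~7.13-1]{Ciarlet}}]\label{th:IFT}
Let $\cX$ and $\cY$ be Banach spaces and let $Q:\cX\times\cY\to\cY$ be of class $C^1$.
Suppose that $Q(0,q_0)=0$ and that $\partial_qQ(0,q_0):\cY\to\cY$ is bijective.
Then there is a $C^1$ mapping $\theta\mapsto q(\theta)$, defined near $0\in\cX$, with $q(0)=q_0$ and $Q(\theta,q(\theta))=0$.
In particular, there are $r,C>0$ such that $\|q(\theta)-q_0\|_{\cY}\le C\|\theta\|_{\cX}$ for $\|\theta\|_{\cX}\le r$.
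\end{theorem}

\section{Model Description}\label{sec:Model}
Let the indices $\rX,\rY\in\{\rE,\rI\}$ label the excitatory and inhibitory populations.
The unknowns are the membrane potentials $v=(v_{\rE},v_{\rI})$, the postsynaptic activations $i=(i_{\rE\rE},i_{\rE\rI},i_{\rI\rE},i_{\rI\rI})$, and the corticocortical pulse rates $w=(w_{\rE\rE},w_{\rE\rI})$.
In the form used in \cite{SHL}, the model consists of the equations
\begin{equation}\label{eq:Model}
\begin{aligned}
(\tau_{\rY}\partial_t+1)v_{\rY}&=\sum\nolimits_{\rX}\frac{\rV_{\rX\rY}-v_{\rY}}{|\rV_{\rX\rY}|}\,i_{\rX\rY},\\
(\partial_t+\gamma_{\rE\rY})^2i_{\rE\rY}&=e\Upsilon_{\rE\rY}\gamma_{\rE\rY}\big[\rN_{\rE\rY}f_{\rE}(v_{\rE})+w_{\rE\rY}+g_{\rE\rY}\big],\\
(\partial_t+\gamma_{\rI\rY})^2i_{\rI\rY}&=e\Upsilon_{\rI\rY}\gamma_{\rI\rY}\big[\rN_{\rI\rY}f_{\rI}(v_{\rI})+g_{\rI\rY}\big],\\
\big[(\partial_t+\nu\Lambda_{\rE\rY})^2-\tfrac32\nu^2\Delta\big]w_{\rE\rY}&=\nu^2\Lambda_{\rE\rY}^2\rM_{\rE\rY}f_{\rE}(v_{\rE})
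\end{aligned}
\end{equation}
in $\Omega$, with periodic boundary conditions and the firing rate functions
\[
f_{\rX}(\xi):=\frac{\rF_{\rX}}{1+\exp\big(-\sqrt2\,(\xi-\mu_{\rX})/\sigma_{\rX}\big)}.
\]
The reversal potentials $\rV_{\rI\rY}$ are negative constants, and all other parameters are positive constants.
Throughout the paper, the subcortical input $g\in L^\infty(\Omega;\bbR^4)$ is independent of time.
The state $u=(v,i,\partial_ti,w,\partial_tw)$ of a weak or a strong solution belongs, respectively, to
\begin{align*}
\cU_{\rw}&:=L^2(\Omega;\bbR^{2}\times\bbR^4\times\bbR^4)\times H^1_{\rm per}(\Omega;\bbR^2)\times L^2(\Omega;\bbR^2),\\
\cU_{\rs}&:=L^2(\Omega;\bbR^{2}\times\bbR^4\times\bbR^4)\times H^2_{\rm per}(\Omega;\bbR^2)\times H^1_{\rm per}(\Omega;\bbR^2).
\end{align*}

To write the stationary problem, let $z:=(v,i)\in\cZ:=L^\infty(\Omega;\bbR^6)$ and $f(z):=f_{\rE}(v_{\rE})$.
Define $P:\cZ\to\cZ$ by its six components, ordered like those of $z$,
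\[
P_{\rY}(z):=v_{\rY}-\sum\nolimits_{\rX}\frac{\rV_{\rX\rY}-v_{\rY}}{|\rV_{\rX\rY}|}\,i_{\rX\rY},\qquad
P_{\rX\rY}(z):=\frac{\gamma_{\rX\rY}}{e\Upsilon_{\rX\rY}}\,i_{\rX\rY}-\rN_{\rX\rY}f_{\rX}(v_{\rX})-g_{\rX\rY},
\]
and for $h\in L^2(\Omega)$ set
\[
Wh:=\big(\rM_{\rE\rE}R_{\Lambda_{\rE\rE}}h,\ \rM_{\rE\rI}R_{\Lambda_{\rE\rI}}h\big),\qquad Gh:=(0,0,Wh,0,0).
\]
Dropping the time derivatives in \eqref{eq:Model} shows that $u=(z,0,w,0)$ is an equilibrium if and only if $w=Wf(z)$ and
\begin{equation}\label{eq:Equilibrium}
P(z)=Gf(z).
\end{equation}
Thus, every solution $z\in\cZ$ of \eqref{eq:Equilibrium} gives an equilibrium in $\cU_{\rs}\subset\cU_{\rw}$.
By Section \ref{sec:Notation}, the mappings $P$ and $f$ are of class $C^1$ on $L^\infty$, and the linear operator $G:L^2(\Omega)\to\cZ$ is bounded.
Since $P$ and $f$ act pointwise, they can also be applied to functions defined on a subset of $\Omega$.

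\section{Noncompactness of Equilibrium Sets}\label{sec:Noncompactness}
We first describe the idea.
Imagine that every point of the cortex carries two local networks, in the states $y$ and $z$ and in the proportions $1-\theta$ and $\theta$.
They receive the same corticocortical input, which is produced by their average firing rate.
The stationary equations are then
\[
P(y)=P(z)=G\big[(1-\theta)f(y)+\theta f(z)\big].
\]
When $\theta=0$, the second network is driven by the first but does not act on it, and so the system is triangular.
When $\theta$ is a characteristic function, only one network is present at each point, and we recover \eqref{eq:Equilibrium}.
The jump between the two roots is carried by $\theta$, and neither $y$ nor $z$ has to move far.

\begin{theorem}[Noncompactness of equilibrium sets]\label{th:Main}
Let $(z_{\re},0,w_{\re},0)$ be an equilibrium of \eqref{eq:Model} with $z_{\re}\in\cZ$, and assume the following:
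\begin{enumerate}
\item[\rm(a)] There is $z_0\in\cZ$ with $P(z_0)=P(z_{\re})$ and $d:=\essinf_{x\in\Omega}\|z_0(x)-z_{\re}(x)\|_\infty>0$.
\item[\rm(b)] The matrix $\partial_zP(z_0)$ is nonsingular almost everywhere in $\Omega$.
\item[\rm(c)] The operator $L:=\partial_zP(z_{\re})-G\,\partial_zf(z_{\re}):\cZ\to\cZ$ is bijective.
\end{enumerate}
For $\Omega_0\subset\Omega$, let $\bar z:=z_{\re}\chi_{\Omega\setminus\Omega_0}+z_0\chi_{\Omega_0}$. Then:
\begin{enumerate}
\item[\rm(I)] Let $[\partial_zP(z_0)]^{-1}$ be essentially bounded on $\sX$, where $\sX$ is $\Omega$ or any subset of positive measure.
For every $\varepsilon>0$ there is $\delta>0$ such that, for every $\Omega_0\subset\sX$ with $|\Omega_0|\le\delta$, the model has an equilibrium $(z^*,0,w^*,0)$ with $\|z^*-\bar z\|_{L^\infty}\le\varepsilon$.
\item[\rm(II)] There is a sequence of equilibria in $\cU_{\rs}$ with no subsequence that converges in $\cU_{\rw}$.
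In particular, the equilibrium sets are noncompact in both $\cU_{\rs}$ and $\cU_{\rw}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} We prove Assertion (I).
Let $\cY:=\cZ\times L^\infty(\sX;\bbR^6)$ and define $Q:L^2(\sX)\times\cY\to\cY$ by
\begin{equation}\label{eq:Doubled}
Q(\theta,y,z):=\Big(P(y)-G\big[(1-\theta)f(y)+\theta f(z)\big],\ \ P(z)-P(y)|_{\sX}\Big),
\end{equation}
where $\theta$ and $\theta f(z)$ are extended by zero outside $\sX$.
This mapping is of class $C^1$, because $P$ and $f$ are of class $C^1$, multiplication $L^2\times L^\infty\to L^2$ is bounded and bilinear, and $G:L^2(\Omega)\to\cZ$ is bounded.
By \eqref{eq:Equilibrium} and Assumption (a), we have $Q(0,z_{\re},z_0|_{\sX})=0$.
Moreover,
\[
\partial_{(y,z)}Q(0,z_{\re},z_0|_{\sX})=
\begin{bmatrix}L&0\\-\partial_zP(z_{\re})|_{\sX}&\partial_zP(z_0)|_{\sX}\end{bmatrix}
\]
is bijective, since both diagonal blocks are bijective by hypothesis.
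Let $r$ and $C$ be given by Theorem \ref{th:IFT}, and set $\delta:=\min\{r,\varepsilon/C\}^2$.

Given $\Omega_0\subset\sX$ with $|\Omega_0|\le\delta$, take $\theta=\chi_{\Omega_0}$.
Since $\|\theta\|_{L^2}=|\Omega_0|^{1/2}\le r$, the equation $Q(\theta,y,z)=0$ has a solution with
\[
\|y-z_{\re}\|_{L^\infty(\Omega)}+\|z-z_0\|_{L^\infty(\sX)}\le C|\Omega_0|^{1/2}\le\varepsilon.
\]
Let $z^*:=z$ on $\Omega_0$ and $z^*:=y$ elsewhere, so that $\|z^*-\bar z\|_{L^\infty}\le\varepsilon$.
As $P$ and $f$ act pointwise, the second and then the first component of $Q=0$ give
\[
P(z^*)=P(y)=G\big[(1-\theta)f(y)+\theta f(z)\big]=Gf(z^*).
\]
Hence, $(z^*,0,Wf(z^*),0)$ is an equilibrium.

\emph{Step 2.} We prove Assertion (II).
By Assumption (b), the set $\sX$ on which $[\partial_zP(z_0)]^{-1}$ has norm at most $k$ has positive measure for large $k$.
Apply Assertion (I) to this set with $\varepsilon=d/3$, and fix $\sY\subset\sX$ with $0<|\sY|\le\delta$.
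As in the construction of the Rademacher functions, cut $\sY$ by a vertical line into two halves of equal measure, cut each half in the same way, and so on.
Let $\Omega_n$ be the union of the left halves created at the $n$th stage.
For $m\ne n$, the symmetric difference $\Omega_m\bigtriangleup\Omega_n$ has measure $\frac12|\sY|$.
Almost everywhere on this set, the solutions $z^{(m)}$ and $z^{(n)}$ given by Assertion (I) for $\Omega_m$ and $\Omega_n$ differ by at least $d-2\varepsilon=d/3$.
Therefore,
\[
\|z^{(m)}-z^{(n)}\|_{L^2}\ge\tfrac13d\,\big(\tfrac12|\sY|\big)^{1/2}\quad\text{for all }m\ne n,
\]
and no subsequence of the corresponding equilibria converges in $\cU_{\rw}$.
\end{proof}

\begin{remark}[Comparison with the original statement]\label{rem:Comparison}
Assumptions (a) and (c) are Assumptions (ii) and (iv) of \cite[Th.~7.5]{SHL}, and Assumption (b) is one half of Assumption (iii) there.
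We have used neither the other half, which is the nonsingularity of $\partial_zP(z_{\re})$, nor Assumption (i), which is $\Lambda_{\rE\rE}=\Lambda_{\rE\rI}$.

The proof in \cite{SHL} uses nonsingularity in the sense that $[\partial_zP(z_0)]^{-1}$ is essentially bounded on $\Omega$; this is how the correctors in its first step are estimated in $L^\infty$.
With that meaning, the first assertion of \cite[Th.~7.5]{SHL} is Assertion (I) with $\sX=\Omega$.
If nonsingularity is understood only pointwise, the assertion for all small $\Omega_0\subset\Omega$ is false, as Proposition \ref{prp:Necessity} shows.
Assertion (II) has been proved above under either reading.
\end{remark}

\begin{remark}[Rate and localized assumptions]
Step 1 gives the explicit rate $\|z^*-\bar z\|_{L^\infty}\le C|\Omega_0|^{1/2}$.
Moreover, it uses $z_0$ only on $\sX$.
Assertion (II) therefore remains true if Assumptions (a) and (b) hold only on a common set of positive measure, which covers the variant described in \cite[Remark~7.6]{SHL}.
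\end{remark}

\section{Nonexistence of a Global Attractor}\label{sec:Attractor}
The biophysical phase spaces $\cD_{\rw}\subset\cU_{\rw}$ and $\cD_{\rs}\subset\cU_{\rs}$ of \cite{SHL} consist of the initial values whose solutions satisfy $i\ge0$ and $w\ge0$ for all time.
A set $\sK$ is \emph{attracting} for the solution operators $S(t)$ on such a space if $\sup_{u\in\sB}\dist(S(t)u,\sK)\to0$ as $t\to\infty$ for every bounded set $\sB$.
A global attractor is a compact, strictly invariant, attracting set.
The only property of $S(t)$ that we need is that it fixes equilibria.

From now on we also use the formula $R_\lambda=\lambda^2\int_0^\infty e^{-\lambda^2t}e^{\frac32t\Delta}\,\mathrm{d}t$.
The periodic heat kernel is continuous and positive for $t>0$ and has integral one.
Hence, $R_\lambda$ is convolution with a kernel that has integral one and a positive lower bound.

\begin{corollary}[Nonexistence of a global attractor]\label{cor:Attractor}
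If the assumptions of Theorem \ref{th:Main} hold and $g\ge0$, then there is no compact attracting set, and hence no global attractor, in $\cD_{\rw}$ or in $\cD_{\rs}$.
\end{corollary}
\begin{proof}
At an equilibrium we have $w=Wf(z)\ge0$, and then $i\ge0$ by \eqref{eq:Model}.
Thus, the equilibria in Assertion (II) belong to both phase spaces.
A compact attracting set would contain all of them, which is impossible.
\end{proof}

The assumptions are checked numerically in \cite{SHL} for parameter values taken from \cite{BL}.
For completeness, we give values for which they can be checked by hand.
For all $\rX,\rY$, let
\begin{equation}\label{eq:Parameters}
\begin{gathered}
\rV_{\rE\rY}=80,\quad \rV_{\rI\rY}=-20,\quad \gamma_{\rX\rY}=500,\quad \Upsilon_{\rX\rY}=\tfrac1{2e},\quad \Lambda_{\rE\rY}=1,\\
\rN_{\rE\rY}=\rM_{\rE\rY}=2000,\quad \rN_{\rI\rY}=100,\quad \rF_{\rX}=50,\quad \mu_{\rX}=30,\quad \sigma_{\rX}=2.
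\end{gathered}
\end{equation}
These values lie in the biophysical ranges of \cite[Table~1]{SHL}, and $\tau_{\rY}$, $\nu$, and $\omega$ are arbitrary.
Let $g=10^3(\hat g,\hat g,0,0)$ with $\hat g\in L^\infty(\Omega)$, and write $R:=R_1$ and $s(\xi):=(1+e^{-(\xi-30)/\sqrt2})^{-1}$.
Then \eqref{eq:Equilibrium} reads
\begin{equation}\label{eq:Symmetric}
\begin{gathered}
i_{\rE\rY}=100s(v_{\rE})+100Rs(v_{\rE})+\hat g,\qquad i_{\rI\rY}=5s(v_{\rI}),\\
\big(1+\tfrac1{80}i_{\rE\rY}+\tfrac1{20}i_{\rI\rY}\big)v_{\rY}=i_{\rE\rY}-i_{\rI\rY}.
\end{gathered}
\end{equation}
For $0\le\xi<80$, define $p(\xi)$ by
\begin{equation}\label{eq:p}
\big(1-\tfrac{\xi}{80}\big)p(\xi)=\xi+5\big(1+\tfrac{\xi}{20}\big)s(\xi),
\end{equation}
and let $Z(\xi):=\big(\xi,\xi,p(\xi),p(\xi),5s(\xi),5s(\xi)\big)$ and
\[
H(\xi):=p(\xi)-100s(\xi)=\frac{80\xi}{80-\xi}-\Big(120-\frac{2000}{80-\xi}\Big)s(\xi).
\]
For a function $\xi$ with values in a compact subset of $[0,80)$, we have $P(Z(\xi))=10^3(H(\xi)-\hat g)(0,0,1,1,0,0)$.
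Hence, $Z(\xi)$ solves \eqref{eq:Equilibrium} if and only if
\begin{equation}\label{eq:Scalar}
H(\xi)=100Rs(\xi)+\hat g.
\end{equation}

Since $e^{-10/\sqrt2}<10^{-3}$, we have $s<10^{-3}$ on $[0,20]$ and $1-s<10^{-3}$ on $[40,80)$.
Using $s'=s(1-s)/\sqrt2$ and $H'\ge1-120s'$, we obtain
\begin{equation}\label{eq:Slopes}
0<100s'\le0.1\quad\text{and}\quad H'\ge0.88\quad\text{on }\sI:=[0,20]\cup[40,80).
\end{equation}
Moreover, $H(40)<11$, $19<H(16)<H(20)$, and $H(\xi)\to\infty$ as $\xi\to80$.
Whenever $H(\xi)>H(40)$, there is therefore a unique $\xi^+\in(40,80)$ with $H(\xi^+)=H(\xi)$, and it depends continuously on $\xi$.

\begin{lemma}[Scalar form of the assumptions]\label{lem:Scalar}
Let $\xi_{\re}$ and $\xi_0$ be measurable functions on $\Omega$ with values in compact subsets of $\sI$ and $[0,80)$, respectively.
Suppose that $\essinf|\xi_0-\xi_{\re}|>0$, and that $H(\xi_0)=H(\xi_{\re})$ and $H'(\xi_0)\ne0$ almost everywhere.
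Then, for the input $\hat g:=H(\xi_{\re})-100Rs(\xi_{\re})$, the functions $z_{\re}:=Z(\xi_{\re})$ and $z_0:=Z(\xi_0)$ satisfy the assumptions of Theorem \ref{th:Main}, and $\partial_zP(z_{\re})$ is nonsingular as well.
\end{lemma}
\begin{proof}
Equation \eqref{eq:Scalar} for $\xi_{\re}$ and Assumption (a) are immediate.
For $\kappa\in\{0,1\}$ and $b\in\cZ$, consider the system $[\partial_zP(z)-\kappa G\,\partial_zf(z)]\phi=b$ at $z=Z(\xi)$.
Its last four rows determine the components $\phi_{\rX\rY}$ from $\phi_{\rE}$, $\phi_{\rI}$, and $b$.
The first two rows then become
\[
c\,\phi_{\rY}-100\big(1-\tfrac{\xi}{80}\big)\big[s'\phi_{\rE}+\kappa R(s'\phi_{\rE})\big]+5\big(1+\tfrac{\xi}{20}\big)s'\phi_{\rI}=\tilde b_{\rY},\qquad c:=1+\tfrac{p}{80}+\tfrac{s}{4}\ge1,
\]
where $p$, $s$, and $s'$ are evaluated at $\xi$, and a tilde marks a linear combination of the components of $b$ with bounded coefficients.
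Subtracting these rows gives $\phi_{\rI}=\phi_{\rE}+(\tilde b_{\rI}-\tilde b_{\rE})/c$.
Differentiating \eqref{eq:p} gives $(1-\frac{\xi}{80})p'=c+5(1+\frac{\xi}{20})s'$, and so the system reduces to
\[
H'(\xi)\phi_{\rE}-100\kappa R\big(s'(\xi)\phi_{\rE}\big)=\tilde b.
\]
For $\kappa=0$ the calculation is pointwise, and shows that $\partial_zP(Z(\xi))$ is nonsingular wherever $H'(\xi)\ne0$.
For $\kappa=1$ and $\xi=\xi_{\re}$, the last equation is uniquely solvable in $L^\infty$ by a Neumann series, in view of \eqref{eq:Slopes} and $\|R\|_{L^\infty\to L^\infty}=1$.
This gives Assumptions (b) and (c).
\end{proof}

The constants $\xi_{\re}=16$ and $\xi_0=16^+$ satisfy the conditions of Lemma \ref{lem:Scalar}, with $\hat g=H(16)-100s(16)>0$.
By Corollary \ref{cor:Attractor}, the model with the parameter values \eqref{eq:Parameters} and this constant input has no global attractor.

\section{Necessity of a Bounded Inverse}\label{sec:Necessity}
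In this section, we justify the claim made in Remark \ref{rem:Comparison}.
If $z_0(x)$ comes arbitrarily close to a fold of the local equations, then a switch made elsewhere can raise the corticocortical input past the fold and destroy the second root.

\begin{proposition}[Insufficiency of pointwise nonsingularity]\label{prp:Necessity}
For the parameter values \eqref{eq:Parameters}, there are $g$, $z_{\re}$, $z_0$, and $\varepsilon>0$ with the following properties.
The assumptions of Theorem \ref{th:Main} hold, $\Lambda_{\rE\rE}=\Lambda_{\rE\rI}$, and $\partial_zP(z_{\re})$ is nonsingular.
However, for every $\delta>0$ there is $\Omega_0\subset\Omega$ with $|\Omega_0|\le\delta$ for which no equilibrium satisfies $\|z^*-\bar z\|_{L^\infty}\le\varepsilon$.
\end{proposition}
\begin{proof}
Let $a$ maximize $H$ on $[20,40]$.
Since $H'(20)>0$ and $H(40)<H(20)$, we have $20<a<40$.
Choose $\eta>0$ so small that $J:=[a-\eta\omega,a]\subset(20,40)$ and $H>H(40)$ on $J$.
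Define
\[
(\xi_{\re}(x),\xi_0(x)):=
\begin{cases}
\big((a-\eta x_1)^+,\ a-\eta x_1\big),&x_1<\omega/2,\\
(16,\ 16^+),&x_1\ge\omega/2,
\end{cases}
\]
where $\xi^+$ is the upper root defined before Lemma \ref{lem:Scalar}.
The zeros of $H'$ are isolated by analyticity, and so Lemma \ref{lem:Scalar} applies and provides $g$, $z_{\re}$, and $z_0$.
Fix $\varepsilon\in(0,1)$ such that the closed $\varepsilon$-neighborhood of $J$ lies in $(20,40)$ and that of $\{\xi^+:\xi\in J\cup\{16\}\}$ lies in $(40,80)$.

Given $\delta$, choose $\sY\subset\{x\in\Omega:x_1\ge\omega/2\}$ with $0<|\sY|\le\delta/2$, and let $\sS:=\{x\in\Omega:x_1<\rho\}$.
The function $R\chi_{\sY}$ has a positive lower bound, and $\|R\chi_{\sS}\|_{L^\infty}\to0$ as $\rho\to0$.
We can therefore fix $\rho\in(0,\omega/2)$ and $\beta>0$ such that
\[
|\sS|\le\delta/2,\qquad R(90\chi_{\sY}-100\chi_{\sS})\ge\beta.
\]
Let $\Omega_0:=\sY\cup\sS$, and suppose that a solution $z^*$ of \eqref{eq:Symmetric} satisfies $\|z^*-\bar z\|_{L^\infty}\le\varepsilon$.
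Its components $i^*_{\rX\rY}$ are independent of $\rY$ and exceed $-1$.
The last equation in \eqref{eq:Symmetric} then gives $v^*_{\rE}=v^*_{\rI}=:\xi$, and so $z^*=Z(\xi)$.
By \eqref{eq:Scalar},
\[
\psi:=H(\xi)-H(\xi_{\re})=Rh,\qquad h:=100\big(s(\xi)-s(\xi_{\re})\big).
\]
Let $m:=\min\{0,\essinf\psi\}$.
Outside $\Omega_0$, the values $\xi$ and $\xi_{\re}$ lie in the same interval of $\sI$, so that by \eqref{eq:Slopes} the function $h$ has the sign of $\psi$ and $|h|\le\frac12|\psi|$.
Also, $h\ge90$ on $\sY$ and $h\ge-100$ on $\sS$.
Hence, $h\ge\frac12m+90\chi_{\sY}-100\chi_{\sS}$ in $\Omega$, and applying $R$ yields $\psi\ge\frac12m+\beta$.
This rules out $m<0$, and therefore $\psi\ge\beta$ almost everywhere.
On $\sS$, however, we have $\xi\in[20,40]$, and so $\psi\le H(a)-H(a-\eta x_1)$.
This is less than $\beta$ for all small $x_1$, a contradiction.
\end{proof}

\section{Discussion and Conclusion}\label{sec:Conclusion}
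We obtained the discontinuous equilibria of \cite{SHL} by evaluating a single implicit function at characteristic functions.
The only linearization is at $\theta=0$, where the hypotheses give invertibility directly.
Uniformity with respect to the shape of the switching set, which takes most of the effort in the earlier proofs, is reduced to the identity $\|\chi_{\Omega_0}\|_{L^2}=|\Omega_0|^{1/2}$.

The proof of Theorem \ref{th:Main} uses only that $P$ and $f$ act pointwise and are of class $C^1$ on $L^\infty$, and that the coupling $G$ is bounded from $L^2$ to $L^\infty$.
Any finite exponent would serve in place of $2$, and no symmetry or sign condition on $G$ is involved.
The argument thus applies as well to other smooth firing rate functions and to heterogeneous or asymmetric corticocortical connectivity with this mapping property.
It gives no information on the stability of the equilibria, a question studied for reaction-diffusion systems in \cite{CKMS}.

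\begin{thebibliography}{10}

\bibitem{Allaire}
{\sc G.~Allaire}, {\em Shape Optimization by the Homogenization Method}, Springer, New York, 2002.

\bibitem{BL}
{\sc I.~Bojak and D.~T.~J. Liley}, {\em Modeling the effects of anesthesia on the electroencephalogram}, Phys. Rev. E, 71 (2005), 041902.

\bibitem{Ciarlet}
{\sc P.~G. Ciarlet}, {\em Linear and Nonlinear Functional Analysis with Applications}, SIAM, Philadelphia, 2013.

\bibitem{CKMS}
{\sc S.~Cygan, G.~Karch, A.~Marciniak-Czochra, and K.~Suzuki}, {\em Stable discontinuous stationary solutions to reaction-diffusion-ODE systems}, arXiv:2111.01214, 2021.

\bibitem{EZ}
{\sc M.~Efendiev and S.~Zelik}, {\em Global attractor and stabilization for a coupled PDE-ODE system}, arXiv:1110.1837, 2011.

\bibitem{Liley}
{\sc D.~T.~J. Liley, P.~J. Cadusch, and M.~P. Dafilis}, {\em A spatially continuous mean field theory of electrocortical activity}, Network: Comput. Neural Syst., 13 (2002), pp.~67--113.

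\bibitem{MCAM}
{\sc F.~M\"unnich, S.~Cygan, T.~Andr\'e, and A.~Marciniak-Czochra}, {\em Instability mechanisms and far-from-equilibrium patterns in reaction-diffusion-ODE systems with multiple diffusion scales}, arXiv:2511.15648, 2025.

\bibitem{SHL}
{\sc F.~Shirani, W.~M. Haddad, and R.~de~la Llave}, {\em On the global dynamics of an electroencephalographic mean field model of the neocortex}, arXiv:1610.03140, 2016.

\bibitem{Temam}
{\sc R.~Temam}, {\em Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, New York, 1997.

\bibitem{Weinberger}
{\sc H.~F. Weinberger}, {\em A simple system with a continuum of stable inhomogeneous steady states}, IMA Preprint Series, University of Minnesota, 1982.

\end{thebibliography}
\end{document}
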